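\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}

\begin{document}
\title{Landau--Aharonov--Casher bands of a neutral particle moving along a topological defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of a neutral spin-$1/2$ particle with magnetic moment $\mu$ in the radial electric field $E=\lambda\rho/2$ around a cosmic string, a cosmic dislocation and a massive cosmic dislocation. We do not assume that the motion is planar or that the dipole stays aligned with the defect. The Dirac--Pauli energies are $\mathcal{E}^2=m^2+\mu\lambda\,\varepsilon_n$, and we obtain an exact quantization condition for $\varepsilon_n$. For nonzero axial momentum we prove that $\varepsilon_n$ increases strictly from $n$ to $2n$ with the effective angular momentum. The infinite degeneracy of the excited levels is therefore removed by axial motion, whereas the defect alone leaves it in place. The nonrelativistic spectrum is exactly $[\omega/2,\infty)$, with $\omega=\mu\lambda/m$, for every deficit angle and Burgers vector. Its threshold is half of the one found for an aligned dipole.
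\end{abstract}
\maketitle

\section{Introduction}

A uniform magnetic field quantizes the transverse motion of a charge into infinitely degenerate Landau levels, and the motion along the field adds the energy $k^2/2m$. Neutral particles feel similar effective gauge fields through the Aharonov--Casher coupling of a magnetic dipole to an electric field \cite{ac} and through its dual, the He--McKellar--Wilkens coupling \cite{hmw}. Ericsson and Sj\"oqvist \cite{er} showed that the field of a uniform charge density produces Landau levels for a magnetic dipole, provided that the dipole feels no torque. This is the case when it points along the symmetry axis and moves in the transverse plane.

Line defects modify the Landau levels of charged particles \cite{furt}. Bakke, Ribeiro, Furtado and Nascimento \cite{brfn} studied the neutral particle around a defect with deficit parameter $\eta$ and torsion parameter $\chi$. For a dipole parallel to the defect they found
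\begin{equation}
\mathcal{E}^{\rm aligned}_{\nu,l}=\omega\left(\nu+\frac{|\zeta|+\zeta}{2\eta}+1\right)+\frac{k^2}{2m},
\qquad \zeta=l-\chi k+\frac{1-\eta}{2},\qquad \omega=\frac{\mu\lambda}{m},
\label{old}
\end{equation}
and concluded that the defect breaks the infinite degeneracy. Relativistic versions followed \cite{bf1,bf2}, as did analyses of the boundary condition at the origin in related planar problems \cite{planar}. The Dirac--Pauli equation in this field is equivalent to the cylindrical Dirac oscillator \cite{horoy}, which has also been studied around strings and dislocations \cite{boumali}.

In the closed formulas of Refs.~\cite{brfn,bf1,horoy,boumali} the axial kinetic energy is additive. However, a dipole that moves along the axis sees an azimuthal magnetic field and precesses. The equations then contain a spin-flip term proportional to $k$, which those formulas omit. Reference~\cite{bf1} in fact ends by imposing the absence of torque, which removes $k$. The closest treatment of the coupled equations that we know is that of Moro, Andrade, Ahmed and Silva \cite{moro}. They study the Dirac oscillator numerically in a helically twisted spacetime and find that $k$ leaves the supersymmetric zero mode at the rest energy. To our knowledge, the excited spectrum at $k\neq0$ has not been determined analytically, even in flat space.

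Here we solve this problem with the spin-flip term included. We take $\hbar=c=1$ and $\mu\lambda>0$. The energies are $-m$ and $\pm(m^2+\mu\lambda\varepsilon_n)^{1/2}$, $n\ge1$, where $\varepsilon_n$ depends only on
\[
\kappa=\frac{|l+\frac12-\chi k|}{\eta}\qquad\text{and}\qquad x=\frac{k^2}{\mu\lambda}.
\]
Our main result is that, for every $n\geq1$ and $x>0$, \emph{the function $\varepsilon_n$ increases strictly from $n$ to $2n$ as $\kappa$ goes from $0$ to $\infty$}. We also obtain the exact quantization condition, all parameter values at which $\varepsilon_n$ is an integer, and a uniform asymptotic formula. These results settle the degeneracy of the levels and give the whole spectrum of the three-dimensional Hamiltonian.

Several of our tools are borrowed. Para-Bose operators go back to Wigner \cite{wigner}, and their coherent states are described in Ref.~\cite{sms}. Their use for a two-dimensional oscillator coupled to a spin is known from the $E\otimes e$ Jahn--Teller problem and from driven para-Bose oscillators \cite{jt}. Quantization by analyticity in a complex variable, isolated exact levels and spectral functions were developed for the Jahn--Teller and Rabi models \cite{judd,reik,braak}. The step that locates the levels here is a count of the zeros of the spectral function in the complex $\kappa$ plane.

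Section II treats the cosmic string and solves the radial problem common to the three backgrounds. Section III treats the cosmic dislocation. Section IV combines curvature and torsion and compares the result with Eq.~(\ref{old}). Section V contains the conclusions.

\section{Landau bands for a neutral particle in the cosmic string spacetime}

\subsection{Radial equations}

We start from the line element
\begin{equation}
ds^2=-dt^2+d\rho^2+\eta^2\rho^2d\varphi^2+dz^2,\qquad 0<\eta\le1,
\end{equation}
and use the frame $\hat\theta^0=dt$, $\hat\theta^1=d\rho$, $\hat\theta^2=\eta\rho\,d\varphi$, $\hat\theta^3=dz$. In this frame spinors are antiperiodic in $\varphi$, and the electric field is $\vec E=(\lambda\rho/2,0,0)$. The Dirac--Pauli Hamiltonian is
\begin{equation}
H=\begin{pmatrix} m&\vec\sigma\cdot(\vec\pi-i\mu\vec E)\\ \vec\sigma\cdot(\vec\pi+i\mu\vec E)&-m\end{pmatrix},
\qquad
\vec\pi=-i\left(\partial_\rho+\frac1{2\rho},\ \frac{\partial_\varphi}{\eta\rho},\ \partial_z\right),
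\label{H}
\end{equation}
where the term $1/2\rho$ comes from the spin connection. We separate variables with
\begin{equation}
\Psi=\rho^{-1/2}e^{-i\mathcal{E}t+i(l+1/2)\varphi+ikz}\,(v_1,\,-iv_2,\,u_1,\,iu_2)^T,\qquad l\in\mathbb{Z},\quad k\in\mathbb{R},
\label{ansatz}
\end{equation}
and set $s=\sqrt{\mu\lambda/2}\,\rho$, $q=k/\sqrt{\mu\lambda}$, $x=q^2$ and $\kappa=(l+\frac12)/\eta$. The doublets $u$ and $v$ then obey
\begin{equation}
(\mathcal{E}-m)v=\sqrt{\mu\lambda}\,Bu,\qquad (\mathcal{E}+m)u=\sqrt{\mu\lambda}\,B^\dagger v,
\label{radial}
\end{equation}
where
\begin{equation}
B=a+q,\qquad a=\frac1{\sqrt2}\begin{pmatrix}0&\partial_s+s+\kappa/s\\ \partial_s+s-\kappa/s&0\end{pmatrix}.
\label{B}
\end{equation}

Replacing $\mathcal{E}+m$ by $2m$ gives the Schr\"odinger--Pauli Hamiltonian, which acts on $v$:
\begin{equation}
H_P=\frac\omega2BB^\dagger=\frac\omega4\left(-\partial_s^2+s^2+\frac{\kappa^2-\kappa\sigma_3}{s^2}+2\kappa\sigma_3+1\right)+\frac{k^2}{2m}+\frac\omega2\,k\rho\,\sigma_1 .
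\label{HP}
\end{equation}
Its upper diagonal entry is the radial Hamiltonian of Ref.~\cite{brfn}, with $\zeta/\eta=\kappa-\frac12$. The last term flips the spin, and we keep it to all orders.

Conjugation by $\sigma_1$ reverses the sign of $\kappa$, and $B\to-\sigma_3B\sigma_3$ reverses that of $q$. From now on $\kappa$ and $q$ therefore denote absolute values. With the later sections in view, we allow any $\kappa\ge0$.

Let $L_\nu^p$ be the Laguerre polynomials, and put
\[
\phi^p_\nu(s)=(-1)^\nu\sqrt{\frac{2\,\nu!}{\Gamma(\nu+p+1)}}\;s^{p+1/2}e^{-s^2/2}L_\nu^p(s^2).
\]
The doublets
\begin{equation}
e_{2\nu}=\big(\phi_\nu^{\kappa-1/2},\,0\big)^T,\qquad e_{2\nu+1}=\big(0,\,\phi_\nu^{\kappa+1/2}\big)^T,\qquad \nu\geq 0,
\label{basis}
\end{equation}
form an orthonormal basis. The identities $(L_\nu^p)'=-L_{\nu-1}^{p+1}$ and $(\xi^pL_\nu^p(\xi))'=(\nu+p)\xi^{p-1}L_\nu^{p-1}(\xi)$ give the action of $a$, and integration by parts gives that of $a^\dagger$:
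\begin{equation}
a\,e_N=\sqrt{[N]}\,e_{N-1},\qquad a^\dagger e_N=\sqrt{[N+1]}\,e_{N+1},\qquad
[N]=\begin{cases}N,&N\text{ even},\\ N+2\kappa,&N\text{ odd}.\end{cases}
\label{ladder}
\end{equation}
Thus $a$ is a para-Bose annihilation operator, and the axial momentum displaces it.

We define $B$ and $B^\dagger$ on the vectors $\sum c_Ne_N$ with $\sum N|c_N|^2<\infty$, which makes (\ref{radial}) a self-adjoint problem. For $\kappa\ge\frac12$ this is the only self-adjoint realization. Indeed, $q$ is a bounded perturbation, and at $q=0$ the system splits into two ordinary radial Dirac systems that are limit point at both ends \cite{weid}. In that case smooth functions of compact support in $(0,\infty)$ form a core for $B$ and $B^\dagger$. The cosmic string always has $\kappa\geq\frac12$.

The operator $B^\dagger B=a^\dagger a+q(a+a^\dagger)+q^2$ has compact resolvent. We call its eigenvalues $\varepsilon_0\le\varepsilon_1\le\cdots$ and regard them as functions of $(\kappa,x)$. By (\ref{ladder}), $B^\dagger$ has no kernel, while the kernel of $B$ is spanned by the coherent state
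\begin{equation}
u^{(0)}=\sum_{N\ge0}\frac{(-q)^N}{\sqrt{[N]!}}\,e_N,\qquad [N]!=[1][2]\cdots[N].
\end{equation}
Hence $\varepsilon_0=0$, and the eigenvalues of $BB^\dagger$ are $\varepsilon_1,\varepsilon_2,\dots$. The complete list of energies at given $l$ and $k$ is
\begin{equation}
\mathcal{E}=-m,\qquad \mathcal{E}=\pm\sqrt{m^2+\mu\lambda\,\varepsilon_n(\kappa,x)},\quad n\ge1,
\label{levels}
\end{equation}
and the eigenvalues of $H_P$ are $\omega\varepsilon_n/2$, $n\geq1$.

We shall use three elementary facts.

(a) At $x=0$ the eigenvalues are the numbers $[N]$. At $\kappa=0$ we have $BB^\dagger=B^\dagger B+1$, so $\varepsilon_n(0,x)=n$.

(b) In the basis (\ref{basis}), a change of parameters changes $B$ by an operator of norm at most $|\Delta q|+|\Delta\kappa|$. By the min--max principle, $\sqrt{\varepsilon_n}$ changes by at most the same amount.

(c) For $q>0$ the matrix of $B^\dagger B$ is tridiagonal with nonzero off-diagonal entries. An eigenvector is thus fixed by $c_0$, and all eigenvalues are simple. The matrix depends analytically on the parameters and its domain is fixed, so the eigenvalues are real analytic \cite{kato}.

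\subsection{Quantization condition}

Let $q>0$. To $u=\sum c_Ne_N$ we associate the entire function
\[
f(y)=\sum_N f_Ny^N,\qquad f_N=\frac{q^Nc_N}{\sqrt{[N]!}} .
\]
By (\ref{ladder}), $a^\dagger$ acts as multiplication by $qy$, and $qa$ acts as $f\mapsto f'+\kappa[f(y)-f(-y)]/y$. The equation $B^\dagger Bu=\varepsilon u$ becomes
\begin{equation}
(1+y)\left[f'(y)+\kappa\,\frac{f(y)-f(-y)}{y}+xf(y)\right]=\varepsilon f(y),
\label{dunkl}
\end{equation}
or, after normalization,
\begin{equation}
[N+1]f_{N+1}=(\varepsilon-x-[N])f_N-xf_{N-1},\qquad f_{-1}=0,\quad f_0=1.
\label{frec}
\end{equation}

We now use (\ref{frec}) to define $f$ for all $\varepsilon>0$, $x\ge0$ and complex $\kappa$ with ${\rm Re}\,\kappa>-\frac12$. The $f_N$ grow at most like a power of $N$, locally uniformly in the parameters, so $f$ is holomorphic for $|y|<1$. Writing (\ref{dunkl}) at $y$ and at $-y$, we see that the pair
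\[
Y_0=y^\kappa\big(f(y),f(-y)\big)
\]
solves the system
\begin{equation}
F'=\frac\kappa yG-xF+\frac{\varepsilon}{1+y}F,\qquad G'=\frac\kappa yF+xG-\frac{\varepsilon}{1-y}G.
\label{system}
\end{equation}

The coefficients of (\ref{system}) are bounded at infinity. If $f$ is entire, it is therefore of exponential type, and $c_N=q^{-N}\sqrt{[N]!}\,f_N$ decreases faster than any exponential. Thus, for $\kappa\geq0$ and $x>0$, \emph{$\varepsilon$ is an eigenvalue if and only if $f$ is entire}. The eigenspinor is then given by $u=\sum c_Ne_N$ and $v=\sqrt{\mu\lambda}\,Bu/(\mathcal{E}-m)$. The only finite singular points of (\ref{system}) are $0$ and $\pm1$, so $f$ is entire exactly when $Y_0$ is holomorphic at $y=1$.

To construct a solution holomorphic at $y=1$, put
\[
F=\sum_{p\ge0}F_p(1-y)^p,\qquad G=\kappa\sum_{p\ge0}G_p(1-y)^p,\qquad F_0=1,\quad G_0=0 .
\]
Substitution in (\ref{system}) gives
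\begin{align}
(p+1)F_{p+1}&=xF_p-\sum_{i=0}^p\left(\kappa^2G_i+2^{\,i-p-1}\varepsilon F_i\right),\nonumber\\
(\varepsilon-p-1)G_{p+1}&=xG_p+\sum_{i=0}^pF_i .
\label{FGrec}
\end{align}
Suppose that $\varepsilon$ is not an integer. Then all the coefficients are determined, and they again grow at most like a power, locally uniformly in $\kappa$ and $x$. The other local solution is $Y_s=(1-y^2)^\varepsilon[(0,1)+O(1-y)]$, which is not holomorphic.

Every Wronskian of (\ref{system}) is a multiple of $(1-y^2)^\varepsilon$. The coefficient of $Y_s$ in $Y_0$ is therefore
\begin{equation}
C(\varepsilon;\kappa,x)=y^\kappa(1-y^2)^{-\varepsilon}\left[F(y)f(-y)-G(y)f(y)\right],
\label{C}
\end{equation}
which can be evaluated at any $0<y<1$. It is holomorphic in $\kappa$ and jointly continuous in $(\kappa,x)$. The noninteger levels are exactly the solutions of
\begin{equation}
C(\varepsilon;\kappa,x)=0 .
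\label{quant}
\end{equation}
Integer levels are treated in Sec.~\ref{sec:int}.

\subsection{Location of the levels}

We fix a noninteger $\varepsilon>0$ and count the zeros of $C$ in the half-plane ${\rm Re}\,\kappa>0$. We do so at $x=0$, and then show that no zero can enter or leave as $x$ grows.

\emph{Zeros at $x=0$.} In this case (\ref{frec}) gives
\[
f(y)+f(-y)=2\;{}_2F_1\!\left(-\tfrac\varepsilon2,\ \kappa+\tfrac{1-\varepsilon}2;\ \kappa+\tfrac12;\ y^2\right).
\]
The nonholomorphic part of the left side at $y=1$ begins with $C\,(1-y^2)^\varepsilon$. The Gauss connection formula then yields
\begin{equation}
C(\varepsilon;\kappa,0)=\frac{2\,\Gamma(\kappa+\frac12)\,\Gamma(-\varepsilon)}{\Gamma(-\frac\varepsilon2)\,\Gamma(\kappa+\frac{1-\varepsilon}2)}.
\end{equation}
The zeros with ${\rm Re}\,\kappa\geq0$ are simple and lie at the positive values among $2\kappa=\varepsilon-1,\varepsilon-3,\dots$. Their number is
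\begin{equation}
Z(\varepsilon)=\lfloor\varepsilon\rfloor-\lfloor\varepsilon/2\rfloor=\#\{n\geq1:\ n<\varepsilon<2n\}.
\label{Z}
\end{equation}

\emph{No zeros on the imaginary axis.} If $\kappa+\bar\kappa=0$, every solution of (\ref{system}) on $0<y<1$ satisfies
\[
\frac{d}{dy}{\rm Re}(F\bar G)=\left(\frac\varepsilon{1+y}-\frac\varepsilon{1-y}\right){\rm Re}(F\bar G).
\]
We apply this to $Y_0$ and use $|y^\kappa|=1$ and $f(0)=1$. This gives
\begin{equation}
{\rm Re}\left[f(y)\overline{f(-y)}\right]=(1-y^2)^\varepsilon,\qquad 0\le y<1 .
\end{equation}
If $f$ were entire, the left side would be real analytic at $y=1$. The right side is not, so $C\neq0$.

\emph{No zeros at large $|\kappa|$.} Suppose that $f$ is entire, with $x>0$ and ${\rm Re}\,\kappa\ge0$. Form the rapidly decreasing sequence $c_N$ as above, using the principal square root of each $[N]$. Define
\[
d_N=\frac{\sqrt{[N+1]}\,c_{N+1}+qc_N}{\sqrt\varepsilon},\qquad c_{-1}=d_{-1}=0 .
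\]
This definition and (\ref{frec}) give
\begin{equation}
\left(\sqrt{[N]}-\sqrt\varepsilon\,\sigma_1\right)w_N=-q\begin{pmatrix}c_{N-1}\\ d_N\end{pmatrix},\qquad w_N=\begin{pmatrix}c_N\\ d_{N-1}\end{pmatrix},\qquad N\geq0 .
\end{equation}
The matrix on the left is normal, with eigenvalues $\sqrt{[N]}\pm\sqrt\varepsilon$. For even $N$ their moduli are at least
\[
\delta(\varepsilon)=\min_{\nu\ge0}\big|\sqrt\varepsilon-\sqrt{2\nu}\big|,
\]
and for odd $N$ they are at least $|1+2\kappa|^{1/2}-\sqrt\varepsilon$. The right side consists of one component of $w_{N-1}$ and one of $w_{N+1}$. Let $A_e$ and $A_o$ be the $\ell^2$ norms of the $w_N$ with even and odd $N$. Summing the squared norms over each parity gives
\[
\delta(\varepsilon)A_e\le qA_o,\qquad \left(|1+2\kappa|^{1/2}-\sqrt\varepsilon\right)A_o\le qA_e .
\]
Since $A_e\geq|c_0|>0$, it follows that
\begin{equation}
\delta(\varepsilon)\left(|1+2\kappa|^{1/2}-\sqrt\varepsilon\right)\le x .
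\label{apriori}
\end{equation}
This derivation is also valid for integer $\varepsilon$. For our noninteger $\varepsilon$ we have $\delta(\varepsilon)>0$, so the zeros remain bounded when $x$ is bounded.

We now apply the argument principle to a large half-disc. It shows that \emph{$C$ has exactly $Z(\varepsilon)$ zeros in ${\rm Re}\,\kappa>0$, counted with multiplicity, for every $x\ge0$}.

Inequality (\ref{apriori}) also gives the limit of each level. Fix $n\geq1$ and $x>0$. For $1+2\kappa>2n$, fact (a) gives $\varepsilon_n(\kappa,0)=2n$. As $x'$ runs from $0$ to $x$, fact (b) shows that $\sqrt{\varepsilon_n(\kappa,x')}$ varies continuously and does not exceed $\sqrt{2n}+\sqrt x$. For large $\kappa$, by (\ref{apriori}), its distance to the discrete set $\{\sqrt{2\nu}\}$ is at most
\[
\frac{x}{\sqrt{1+2\kappa}-\sqrt{2n}-\sqrt x}.
\]
This bound tends to zero, so for large $\kappa$ the level cannot leave the neighborhood of its starting point. Therefore
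\begin{equation}
\varepsilon_n(0,x)=n,\qquad\lim_{\kappa\to\infty}\varepsilon_n(\kappa,x)=2n.
\label{ends}
\end{equation}

By (\ref{ends}), each level with $n<\varepsilon<2n$ takes the value $\varepsilon$ at some $\kappa>0$. Different levels do so at different $\kappa$, because the eigenvalues are simple. By (\ref{Z}), these crossings already account for all the zeros of $C$. Hence the $n$th level takes each noninteger value in $(n,2n)$ exactly once, and takes no other noninteger value.

The level is analytic and nonconstant in $\kappa$, so it is constant on no interval. If it took some value twice, it would then take a whole interval of values twice, which we have just excluded. It is thus strictly monotone, and (\ref{ends}) gives our main result:
\begin{equation}
n<\varepsilon_n(\kappa,x)<\varepsilon_n(\kappa',x)<2n\qquad\text{for all }n\ge1,\quad x>0,\quad 0<\kappa<\kappa' .
\label{main}
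\end{equation}
Both bounds are sharp for every $x>0$. By continuity, $n\le\varepsilon_n\le2n$ for all $\kappa,x\ge0$.

\subsection{Levels in closed form}\label{sec:int}

Let $\kappa,x>0$, and let $\varepsilon=M$ be a positive integer. At $p=M-1$, the second relation in (\ref{FGrec}) becomes the condition
\begin{equation}
P_M(\kappa^2,x)\equiv xG_{M-1}+\sum_{i=0}^{M-1}F_i=0 .
\label{judd}
\end{equation}
If it holds, $G_M$ is free. All solutions of (\ref{system}) are then holomorphic at $y=1$, so $M$ is an eigenvalue. These are isolated exact levels of the type found by Judd \cite{judd}.

In the present problem there are no other integer levels. If (\ref{judd}) fails, every solution holomorphic at $y=1$ has a first component that vanishes there. On the other hand, both components of $Y_0$ are positive for small $y>0$. As long as a solution of (\ref{system}) has positive components, the functions $e^{xy}(1+y)^{-\varepsilon}F$ and $e^{-xy}(1-y)^{-\varepsilon}G$ increase. So $Y_0$ stays positive on $(0,1)$, and its first component cannot tend to zero at $y=1$.

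Induction in (\ref{FGrec}) shows that $F_p$ and $G_{p+1}$ have degree at most $\lfloor p/2\rfloor$ in $\kappa^2$. Thus $P_M$ has degree at most $\lfloor(M-1)/2\rfloor$. By (\ref{ends}) and (\ref{main}), this is exactly the number of values $\kappa>0$ at which $M$ is an eigenvalue. All roots $\kappa^2$ of $P_M$ are therefore positive and simple, and the $i$th smallest belongs to the level $n=M-i$. The first polynomials are
\[
P_1=1,\quad P_2=2x,\quad P_3=\tfrac14\left(8x^2-4x+1-\kappa^2\right),\quad P_4=\tfrac x9\left(12x^2-18x+9-4\kappa^2\right).
\]
In particular,
\begin{equation}
\varepsilon_2=3\iff\kappa^2=8x^2-4x+1,\qquad
\varepsilon_3=4\iff4\kappa^2=12x^2-18x+9 .
\label{closed}
\end{equation}

\subsection{Large angular or axial momentum}

We next show how a level moves between its two bounds. Put $r=\sqrt{\kappa^2+x^2}$. The function $K(s)=\sqrt{\kappa^2/s^2+2x}$ is the dimensionless momentum tangent to the cylinder of radius $s$, and $K(s_0)=s_0$ at $s_0=\sqrt{r+x}$. We assume $s_0\ge24$. The constants in the error terms below depend only on $n$.

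Suppose first that $\kappa\ge s_0$. We have $\sqrt2\,\sigma_1B=\partial_s+s-\kappa\sigma_3/s+\sqrt2\,q\sigma_1$. Its matrix part is diagonalized by a rotation $U(s)$ through the angle $\vartheta/2$, where $\tan\vartheta=\sqrt2\,qs/\kappa$. Thus
\begin{equation}
\sqrt2\,U^T\sigma_1BU={\rm diag}(D_-,D_+)+U^TU',\qquad D_\pm=\partial_s+W_\pm,\qquad W_\pm=s\pm K .
\label{rot}
\end{equation}
The matrix $U^TU'$ has norm $|\vartheta'|/2\le1/4s$. It is also bounded on $(0,\infty)$, so smooth functions of compact support are a core for $D_\pm$ and $D_\pm^\dagger$.

Since $K$ decreases, $W_+\ge s_0$ and $W_+\geq|W_-|\ge|s-s_0|$. Moreover $-\kappa/s^2\le K'\le0$, $0\le K''\le3\kappa/s^3$ and $\kappa\le s_0^2$. For $s\ge s_0/2$ these bounds give $|K'(s)-K'(s_0)|\le24|W_-|/s_0$. For $s\le s_0/2$ we have $|W_-|\ge K/2\ge\kappa/2s$, and so $|K'(s)-K'(s_0)|\le\kappa/s^2\le4W_-^2/s_0$. Hence, for all $s>0$,
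\begin{equation}
|W_\pm'(s)-W_\pm'(s_0)|\le\frac{12}{s_0}(1+W_\pm^2),\qquad \frac1{s^2}\le\frac4{s_0^2}(1+W_\pm^2).
\label{point}
\end{equation}
At $s_0$ itself, $|W'_\pm(s_0)|\le2$ and $W_-'(s_0)=1+\kappa^2/s_0^4=2r/(r+x)$.

Inserting (\ref{point}) into the identity $\|D_\pm\phi\|^2=\|\phi'\|^2+\int(W_\pm^2-W_\pm')|\phi|^2ds$ gives
\begin{equation}
\int(1+W_\pm^2)|\phi|^2ds\le2\|D_\pm\phi\|^2+6\|\phi\|^2 .
\label{form}
\end{equation}
In particular, $D_+^\dagger D_+\ge(s_0^2-5)/2$. Since $[D_-,D_-^\dagger]=2W_-'$, Eqs.~(\ref{point}) and (\ref{form}) also give
\begin{equation}
\|D_-^\dagger\phi\|^2=\|D_-\phi\|^2+2W_-'(s_0)\|\phi\|^2+O(s_0^{-1})\left(\|D_-\phi\|^2+\|\phi\|^2\right).
\label{comm}
\end{equation}

The function $\exp(-\int W_-ds)$ is square integrable, and its reciprocal is not. The eigenvalues of $D_-^\dagger D_-$ are therefore $0=\Lambda_0<\Lambda_1\le\cdots$, and those of $D_-D_-^\dagger$ are $\Lambda_1,\Lambda_2,\dots$. The min--max principle applied to (\ref{comm}) yields
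\[
\Lambda_{n+1}=\Lambda_n+2W_-'(s_0)+O(s_0^{-1})(1+\Lambda_n),
\]
so $\Lambda_n=2nW_-'(s_0)+O(s_0^{-1})$. For large $s_0$ the spectrum of $D_+^\dagger D_+$ lies above this value. Finally, by (\ref{point}) and (\ref{form}), the last term of (\ref{rot}) is bounded by $O(s_0^{-1})$ times the graph norm of the diagonal term. A second use of the min--max principle gives $2\varepsilon_n=\Lambda_n+O(s_0^{-1})$.

Suppose now that $\kappa<s_0$. Then $s_0^2=K(s_0)^2<2x+1$. Put $\kappa'=\sqrt{2x+1}$, so that $\kappa<s_0<\kappa'$. The radius $s_0$ of the pair $(\kappa',x)$ equals $\kappa'$, so the previous case applies to it. Using (\ref{main}), we get
\[
n\le\varepsilon_n(\kappa,x)\le\varepsilon_n(\kappa',x)=n+O(s_0^{-1}).
\]
Here $2r/(r+x)=1+O(s_0^{-2})$, so both cases lead to the same formula:
\begin{equation}
\varepsilon_n(\kappa,x)=\frac{2n\sqrt{\kappa^2+x^2}}{x+\sqrt{\kappa^2+x^2}}+O\!\left((\kappa+x)^{-1/2}\right).
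\label{asym}
\end{equation}
It holds as $\kappa+x\to\infty$, uniformly in the ratio $\kappa/x$.

\subsection{Degeneracy and total spectrum}\label{sec:total}

We return to $\kappa=|l+\frac12|/\eta$. At $k=0$, fact (a) shows that every even value of $\varepsilon$ occurs for every $l$. The planar levels $\mathcal{E}^2=m^2+2n\mu\lambda$ thus remain infinitely degenerate for every deficit angle. The same feature is present in Eq.~(\ref{old}), which does not depend on $l$ when $\zeta\le0$.

At $k\ne0$, Eq.~(\ref{main}) shows that the $n$th level splits into a strictly increasing sequence of doublets $\{l,-l-1\}$, which accumulate at $\varepsilon=2n$ from below. Only finitely many $n$ satisfy $n<\varepsilon<2n$ for a given $\varepsilon$. At fixed $k\neq0$, every energy other than $-m$ therefore has finite multiplicity.

Now fix $l$ and let $k$ vary. As $|k|\to\infty$ we have $\kappa/x\to0$, so (\ref{asym}) gives $\varepsilon_n\to n$. For large $l$ the same function equals $2n$ at $k=0$. By continuity, the closure of the $n$th band is exactly $[n,2n]$. These intervals cover $[1,\infty)$, and therefore
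\begin{equation}
{\rm spec}\,H=\{-m\}\cup\left\{\mathcal{E}:|\mathcal{E}|\ge\sqrt{m^2+\mu\lambda}\right\},\qquad {\rm spec}\,H_P=[\omega/2,\infty).
\label{spec}
\end{equation}

On each half-line of $k$, the function $\varepsilon_n$ is analytic, exceeds $n$ and tends to $n$. It is thus nonconstant, so the preimage of any set of measure zero has measure zero. It follows that the spectra (\ref{spec}) are purely absolutely continuous, apart from the infinitely degenerate eigenvalue $-m$.

\section{Landau bands for a neutral particle around a cosmic dislocation}\label{sec:disl}

The cosmic dislocation is described by \cite{gl}
\begin{equation}
ds^2=-dt^2+d\rho^2+\rho^2d\varphi^2+(dz+\chi\,d\varphi)^2,\qquad\chi\neq0,
\end{equation}
where the sign of $\chi$ is chosen to agree with Eq.~(\ref{old}). We take $\hat\theta^2=\rho\,d\varphi$ and $\hat\theta^3=dz+\chi\,d\varphi$. The torsion vanishes off the axis, so the only change in (\ref{H}) is $\pi_2=-i(\partial_\varphi-\chi\partial_z)/\rho$. The ansatz (\ref{ansatz}) leads again to (\ref{radial}) and (\ref{B}), now with
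\begin{equation}
\kappa=\left|l+\tfrac12-\chi k\right| .
\end{equation}

For each $k$, at most one $l$ has $\kappa<\frac12$. In that channel both behaviors $s^{\pm\kappa}$ are square integrable, and a boundary condition is needed. We keep the realization defined by (\ref{ladder}), which for $\kappa>0$ excludes the more singular behavior $s^{-\kappa}$. Equations (\ref{levels}), (\ref{quant}), (\ref{main}), (\ref{judd}) and (\ref{asym}) were derived for this realization and so apply unchanged.

At $k=0$ the torsion drops out, and the infinite degeneracy remains. At $k\ne0$, strict monotonicity shows that two distinct values $l,l'$ have the same $\varepsilon_n$ if and only if they have the same $\kappa$, that is,
\begin{equation}
l+l'+1=2\chi k .
\label{pairs}
\end{equation}
The dislocation thus splits the doublets of Sec.~\ref{sec:total}. Unless $2\chi k$ is an integer, the values of $\varepsilon_n$ for different $l$ are all distinct.

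Torsion has a second effect. Around the string, the bottom of a band is approached only as $|k|\to\infty$. Around the dislocation, $\kappa$ vanishes at a finite momentum, and (\ref{ends}) gives
\begin{equation}
\mathcal{E}^2=m^2+n\mu\lambda\qquad\text{at}\qquad k=\frac{l+\frac12}{\chi},\qquad\text{for every }n\geq1 .
\label{edge}
\end{equation}

The total spectrum is still (\ref{spec}). Indeed, $\kappa$ grows linearly in $|k|$ and $x$ grows quadratically, so again $\varepsilon_n\to n$ as $|k|\to\infty$. For large positive $l$, the half-line $\chi k\le0$ has $\kappa\geq\frac12$ throughout, and $\varepsilon_n$ covers $(n,2n]$ on it.

For absolute continuity, cut the $k$ axis at $0$ and at $(l+\frac12)/\chi$. On each of the three open intervals, $\varepsilon_n$ is analytic, exceeds $n$, and tends to $n$ at an endpoint. It is thus nonconstant on each of them, and the argument of Sec.~\ref{sec:total} applies.

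\section{Landau bands for a neutral particle around a massive cosmic dislocation}

Curvature and torsion are both present in the metric \cite{gl}
\begin{equation}
ds^2=-dt^2+d\rho^2+\eta^2\rho^2d\varphi^2+(dz+\chi\,d\varphi)^2 .
\end{equation}
Now $\pi_2=-i(\partial_\varphi-\chi\partial_z)/\eta\rho$, and we use the boundary condition of Sec.~\ref{sec:disl}. The energies are $-m$ and
\begin{equation}
\mathcal{E}_{n,l}(k)=\pm\left[m^2+\mu\lambda\;\varepsilon_n\!\left(\frac{|l+\frac12-\chi k|}{\eta},\ \frac{k^2}{\mu\lambda}\right)\right]^{1/2},\qquad n\ge1 .
\label{final}
\end{equation}
The function $\varepsilon_n$ is determined by (\ref{quant}) and (\ref{judd}), and it obeys (\ref{main}) and (\ref{asym}). The cases $\chi=0$ and $\eta=1$ are those of the two preceding sections.

The factor $1/\eta$ affects none of the arguments of Sec.~\ref{sec:disl}. The degeneracy rule (\ref{pairs}), the spectrum (\ref{spec}) and absolute continuity therefore hold for all $0<\eta\le1$ and all $\chi$, and (\ref{edge}) holds whenever $\chi\neq0$. By (\ref{main}), increasing the deficit angle strictly raises every $\varepsilon_n$ with $k\ne0$ and $\kappa\neq0$. The defect thus moves the levels within their bands, but it cannot move the band edges.

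We can now compare the nonrelativistic energies $\omega\varepsilon_n/2$ with Eq.~(\ref{old}). That formula has no state below $\omega$, whereas the first band of $H_P$ fills $[\omega/2,\omega]$. The difference does not come from the boundary condition. Reference~\cite{brfn} requires regularity on the axis, which selects the Friedrichs extension. For (\ref{HP}), this extension coincides with ours when $\kappa\ge\frac12$. For $\kappa<\frac12$ it can only raise the eigenvalues, since it is the largest nonnegative self-adjoint extension. The channels with $\kappa\ge\frac12$ already fill the bands, so the spectrum is $[\omega/2,\infty)$ with either condition.

The two results also differ at small $k$. For $\kappa>n-\frac12$, the eigenvalue $\varepsilon_n=2n$ at $x=0$ is simple, with eigenvector $e_{2n}$. Second-order perturbation theory in $q$ gives
\[
\varepsilon_n=2n+x\left(1+\frac{2n}{1-2\kappa}-\frac{2n+1+2\kappa}{1+2\kappa}\right)+O(x^2),
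\]
locally uniformly in $\kappa$. At fixed $l$ with $\kappa_0=|l+\frac12|/\eta>n-\frac12$, this becomes
\begin{equation}
\frac\omega2\,\varepsilon_n=n\omega-\frac{8n\kappa_0}{4\kappa_0^2-1}\,\frac{k^2}{2m}+O(|k|^3).
\end{equation}
The axial effective mass of these Landau states is negative. The spin-flip term contributes at the same order as the term $k^2/2m$ in Eq.~(\ref{old}), and it reverses its sign.

Equation (\ref{closed}) gives an exact example at finite $k$. In flat space, with $l=1$ and $k^2=3\mu\lambda/2$, the third eigenvalue of $H_P$ is $2\omega$. At this momentum every value of Eq.~(\ref{old}) is $3\omega/4$ plus an integer multiple of $\omega$.

\section{Conclusions}

We have solved the Landau--Aharonov--Casher problem in three defect spacetimes, with a dynamical spin and arbitrary axial momentum. One relativistic level remains exactly flat. Every other level becomes a band $n\mu\lambda\le\mathcal{E}^2-m^2\le2n\mu\lambda$, whose edges do not depend on the defect. The gap in $\mathcal{E}^2$ above $m^2$ is $\mu\lambda$, half of the planar Landau spacing.

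Planar motion keeps its infinite degeneracy for all $\eta$ and $\chi$. Any nonzero axial momentum reduces the degeneracy within a band to at most two, and torsion removes it unless $2\chi k$ is an integer. Generic levels are zeros of the explicit function (\ref{C}), and we do not claim an elementary formula for them. We have not considered additional contact interactions on the axis, which could act in the single channel with $\kappa<\frac12$.

Exchanging the upper and lower spinors in (\ref{H}) reverses the signs of both $\mu\lambda$ and $m$. For $\mu\lambda<0$ the results therefore hold with $|\mu\lambda|$ in place of $\mu\lambda$, except that the flat level lies at $+m$ and appears in the nonrelativistic problem as an additional level at zero energy. The duality $\mu\to-d$, $\vec E\to\vec B$ used in Ref.~\cite{brfn} leaves the form of the equations unchanged, so the same bands describe an electric dipole with He--McKellar--Wilkens coupling. They also describe the cylindrical Dirac oscillator of frequency $|\mu\lambda|/2m$ in these backgrounds.

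\begin{thebibliography}{99}
\bibitem{ac} Y. Aharonov and A. Casher, Phys. Rev. Lett. {\bf 53}, 319 (1984).
\bibitem{hmw} X.-G. He and B. H. J. McKellar, Phys. Rev. A {\bf 47}, 3424 (1993); M. Wilkens, Phys. Rev. Lett. {\bf 72}, 5 (1994).
\bibitem{er} M. Ericsson and E. Sj\"oqvist, Phys. Rev. A {\bf 65}, 013607 (2001).
\bibitem{furt} C. Furtado and F. Moraes, Europhys. Lett. {\bf 45}, 279 (1999); G. de A. Marques, C. Furtado, V. B. Bezerra and F. Moraes, arXiv:quant-ph/0012146.
\bibitem{brfn} K. Bakke, L. R. Ribeiro, C. Furtado and J. R. Nascimento, Phys. Rev. D {\bf 79}, 024008 (2009), arXiv:0810.3885.
\bibitem{bf1} K. Bakke and C. Furtado, Phys. Rev. A {\bf 80}, 032106 (2009), arXiv:0902.1474.
\bibitem{bf2} K. Bakke and C. Furtado, Int. J. Mod. Phys. D {\bf 19}, 85 (2010).
\bibitem{planar} F. M. Andrade and E. O. Silva, arXiv:1403.4113; F. S. Azevedo, E. O. Silva, L. B. Castro, C. Filgueiras and D. Cogollo, arXiv:1506.03689.
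\bibitem{horoy} C.-L. Ho and P. Roy, Ann. Phys. (N.Y.) {\bf 312}, 161 (2004), arXiv:hep-th/0312130.
\bibitem{boumali} A. Boumali, arXiv:2509.18197.
\bibitem{moro} M. D. Moro, F. M. Andrade, F. Ahmed and E. O. Silva, arXiv:2607.01301.
\bibitem{wigner} E. P. Wigner, Phys. Rev. {\bf 77}, 711 (1950).
\bibitem{sms} J. K. Sharma, C. L. Mehta and E. C. G. Sudarshan, J. Math. Phys. {\bf 19}, 2089 (1978).
\bibitem{jt} M. Schmutz, Physica A {\bf 101}, 1 (1980); H. Barentzen, arXiv:cond-mat/0105166; C. Huerta Alderete and B. M. Rodr\'{\i}guez-Lara, Phys. Rev. A {\bf 95}, 013820 (2017).
\bibitem{judd} B. R. Judd, J. Phys. C {\bf 12}, 1685 (1979).
\bibitem{reik} H. G. Reik, H. Nusser and L. A. Amarante Ribeiro, J. Phys. A {\bf 15}, 3491 (1982).
\bibitem{braak} D. Braak, Phys. Rev. Lett. {\bf 107}, 100401 (2011).
\bibitem{weid} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258 (Springer, Berlin, 1987).
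\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chap. VII.
\bibitem{gl} D. V. Gal'tsov and P. S. Letelier, Phys. Rev. D {\bf 47}, 4273 (1993).
\end{thebibliography}

\end{document}
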